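# Polynomial systems with infinitely many algebraic limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A limit cycle of a polynomial system of ordinary differential equations (ODEs) is called algebraic if it lies on an algebraic curve. By the theorem of Darboux and Jouanolou, a planar system has only finitely many such cycles. It is shown that this finiteness property fails in every dimension $d\ge4$. An explicit system of degree 25 in $\mathbb R^4$ is presented which has infinitely many algebraic limit cycles in a bounded region. It is built from two Lamé equations whose instability intervals are complementary. For $d\ge5$, a system with infinitely many cycles is constructed in which every cycle is both algebraic and hyperbolic. Infinitely many algebraic limit cycles are also obtained for (i) quadratic systems; and (ii) reversible mass-action reaction networks with five species. The case $d=3$ is left open.

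## 1 Introduction

The second part of Hilbert's 16th problem concerns the limit cycles of the ODE system
$$\frac{\mathrm d\mathbf x}{\mathrm dt}=\mathbf f(\mathbf x),\qquad \mathbf x\in\mathbb R^d, \tag{1.1}$$
where the components of $\mathbf f$ are real polynomials and $d=2$. A proof that their number is bounded in terms of the degree of $\mathbf f$ has recently been announced [1]. The restriction of the problem to *algebraic* limit cycles has its own literature. Their maximal number is known under genericity assumptions [2], and lower bounds are available for chemical systems [3, 4]. Their degree can be arbitrarily large even when $\mathbf f$ is cubic [5].

The basic fact about algebraic limit cycles in the plane is that each system has finitely many. Otherwise it would have infinitely many irreducible invariant algebraic curves. The Darboux–Jouanolou theorem [6] would then provide a rational first integral, which excludes limit cycles.

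In this paper, we ask whether finiteness persists for $d\ge3$. We know of no earlier answer in any of these dimensions. Polynomial systems with infinitely many limit cycles do exist there [7, 8], but they are found by perturbation methods, which give no algebraic equations for the cycles. Systems with infinitely many algebraic periodic orbits are also easy to write down, the harmonic oscillator being one, but these orbits are not isolated. The difficulty is to have both properties at once.

We fix the terminology in Section 2. In Section 3, we give a negative answer for all $d\ge4$. The cycles obtained there are not hyperbolic, and in Section 4 we obtain hyperbolic ones for $d\ge5$, using Picard's solutions of the sixth Painlevé equation. In Section 5, we transfer both results to quadratic systems and to reversible reaction networks. The remaining cases are discussed in Section 6.

## 2 Algebraic limit cycles in $\mathbb R^d$

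**Definition 1.** A *cycle* of (1.1) is the orbit of a non-constant periodic solution. It is a *limit cycle* if it has a neighbourhood in which no other cycle is contained. It is *hyperbolic* if the derivative of its return map has no eigenvalue of modulus one. It is *algebraic* if it is contained in a real algebraic set of dimension one.

Hyperbolic cycles are limit cycles. A semialgebraic set has the same dimension as its Zariski closure [9, Section 2.8], so a cycle is algebraic whenever it lies in a one-dimensional semialgebraic set.

The properties in Definition 1 are not affected if $\mathbf f$ is multiplied by a function which is positive near the cycle, or if an equation $\mathrm dz/\mathrm dt=-z$ is appended to (1.1). It is therefore enough to construct each example in the lowest dimension claimed. Our results are collected in Table 1.

| $d$ | algebraic limit cycles | hyperbolic algebraic limit cycles |
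|---|---|---|
| 2 | always finite [6] | always finite [6] |
| 3 | open | open |
| 4 | can be infinite (Theorem 1) | open |
| $\ge5$ | can be infinite (Theorem 1) | can be infinite (Theorem 2) |

*Table 1: The number of algebraic limit cycles of a single system (1.1).*

## 3 A four-dimensional system with infinitely many algebraic limit cycles

We consider the quartic oscillator
$$x'=y,\qquad y'=-2x^3, \tag{3.1}$$
where the prime denotes $\mathrm d/\mathrm d\tau$. It conserves $E=x^4+y^2$. Along a solution with $E>0$ and $x(0)=0$, we study the linear equation
$$\xi''+\mu(\mu+1)\,x(\tau)^2\,\xi=0,\qquad \mu\in\mathbb R, \tag{3.2}$$
which is a special case of Lamé's equation.

Let $T$ be the time between consecutive zeros of $x$. The function $x^2$ is even and $T$-periodic, and it does not depend on the sign of $y(0)$. We denote by $M(\mu,E)\in SL_2(\mathbb R)$ the matrix which maps $(\xi,\xi')(0)$ to $(\xi,\xi')(T)$. It depends continuously on $\mu$ and $E$.

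**Example.** For $\mu=0,1,2,3,4$, equation (3.2) is solved by
$$\xi=1,\qquad \xi=x,\qquad \xi=y,\qquad \xi=xy,\qquad \xi=3E-5x^4,$$
respectively.

The following lemma shows that these polynomial solutions sit exactly at the boundaries between stability and instability. Part (a) is a case of a formula of Yoshida [10], and the solutions in part (b) are Lamé polynomials. We give the proof because we need the off-diagonal entries of $M$ as well as its trace.

**Lemma 1.** *Let $E>0$.*

*(a) For all $\mu\in\mathbb R$, we have $\big(\operatorname{tr}M(\mu,E)\big)^2=4-4\sin(\pi\mu)$.*

*(b) If $\mu=j$ is a nonnegative integer, then $M(j,E)$ has exactly one eigenline. It is spanned by the initial data of a solution $\xi=P_j(x,y)$ of (3.2), where $P_j$ is a real polynomial, depending on $E$.*

*Proof.* Rescaling $x$, $y$ and $\tau$ conjugates $M(\mu,E)$ to $M(\mu,1)$, so we assume that $E=1$ and $y(0)=1$. For $0\le\tau\le T/2$, the variable $s=x^4$ increases from 0 to 1, and we have $y=\sqrt{1-s}$ and $s'=4x^3\sqrt{1-s}$. Equation (3.2) becomes
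$$s(1-s)\,\frac{\mathrm d^2\xi}{\mathrm ds^2}+\Big(\frac34-\frac{5s}4\Big)\frac{\mathrm d\xi}{\mathrm ds}+\frac{\mu(\mu+1)}{16}\,\xi=0 .$$
The solutions with initial data $(1,0)$ and $(0,1)$ are therefore
$$C=F\Big(-\frac\mu4,\frac{1+\mu}4;\frac34;s\Big),\qquad S=x\,F\Big(\frac{1-\mu}4,\frac{2+\mu}4;\frac54;s\Big), \tag{3.3}$$
where $F(a,b;c;s)$ is the hypergeometric function. In both cases $c-a-b=1/2$. Under this condition, the formulas of Euler and Gauss [11, Chapter 2] give
$$F(a,b;c;s)=\sqrt{1-s}\;F(c-a,c-b;c;s), \tag{3.4}$$
$$F(a,b;c;1)=\frac{\sqrt\pi\,\Gamma(c)}{\Gamma(c-a)\Gamma(c-b)},\qquad \lim_{s\to1^-}\sqrt{1-s}\,\frac{\mathrm dF}{\mathrm ds}=\frac{\sqrt\pi\,\Gamma(c)}{\Gamma(a)\Gamma(b)} .$$
Marking the values at $\tau=T/2$ by an asterisk, we obtain
$$C_*=\frac{\sqrt\pi\,\Gamma(\frac34)}{\Gamma(\frac{3+\mu}4)\Gamma(\frac{2-\mu}4)},\qquad C'_*=\frac{4\sqrt\pi\,\Gamma(\frac34)}{\Gamma(\frac{1+\mu}4)\Gamma(-\frac\mu4)},$$
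$$S_*=\frac{\sqrt\pi\,\Gamma(\frac54)}{\Gamma(\frac{4+\mu}4)\Gamma(\frac{3-\mu}4)},\qquad S'_*=\frac{4\sqrt\pi\,\Gamma(\frac54)}{\Gamma(\frac{2+\mu}4)\Gamma(\frac{1-\mu}4)} .$$
The eight factors in the denominators form four pairs $\Gamma(z)\Gamma(1-z)=\pi/\sin(\pi z)$. Since $\Gamma(\frac34)^2\,\Gamma(\frac54)^2=\pi^2/8$, it follows that
$$C_*C'_*S_*S'_*=-2\prod_{l=0}^3\sin\frac{\pi(\mu+l)}4=-\frac{\sin(\pi\mu)}4 . \tag{3.5}$$

Let $N$ be the matrix with columns $(C_*,C_*')$ and $(S_*,S_*')$, and let $R=\operatorname{diag}(1,-1)$. The symmetry of $x^2$ about $T/2$ and the identity $\det N=1$ imply
$$M=RN^{-1}RN=\begin{pmatrix}D&2S_*S'_*\\ 2C_*C'_*&D\end{pmatrix},\qquad D=C_*S'_*+C'_*S_* . \tag{3.6}$$

(a) Using $\det M=1$ and (3.5), we get $D^2=1-\sin(\pi\mu)$.

(b) Let $\mu=j$. Exactly one of the numbers $C_*'$, $S_*'$, $C_*$, $S_*$ vanishes, according to whether $j\equiv0,1,2,3\pmod 4$. Thus (3.6) has equal diagonal entries and exactly one nonzero off-diagonal entry. Its only eigenline corresponds to $C$ for even $j$, and to $S$ for odd $j$.

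For $j\equiv0,1\pmod 4$, the relevant series in (3.3) terminates. For $j\equiv2,3\pmod 4$, it terminates after we apply (3.4), in which $\sqrt{1-s}=y$. In each case the solution is a polynomial in $x$ and $y$ on $[0,T/2]$, and hence for all $\tau$ by analyticity. ∎

A matrix in $SL_2(\mathbb R)$ has a real eigenline if and only if the square of its trace is at least 4. By Lemma 1(a), the matrices $M(\mu,E)$ and $M(\mu-1,E)$ can both have one only if $\mu$ is an integer. We will let the oscillator drive both equations, with $\mu=1/E$, and follow only the directions of their solutions. This takes two angles in addition to $x$ and $y$, and all four quantities can be read off from polar coordinates on $\mathbb R^2\times\mathbb R^2$.

For $(a_1,b_1,a_2,b_2)\in\mathbb R^4$, we define the polynomials
$$\rho_i=a_i^2+b_i^2,\qquad x=\rho_1-2,\qquad y=\rho_2-2,\qquad E=x^4+y^2,$$
$$g_1=E^2b_1^2+(1+E)\,x^2a_1^2,\qquad g_2=E^2b_2^2+(1-E)\,x^2a_2^2,$$
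and we consider the following system of degree 25:
$$\begin{aligned}
\frac{\mathrm da_1}{\mathrm dt}&=\rho_2\,(E^2y\,a_1-2g_1b_1), &\qquad \frac{\mathrm da_2}{\mathrm dt}&=\rho_1\,(-2E^2x^3a_2-2g_2b_2),\\
\frac{\mathrm db_1}{\mathrm dt}&=\rho_2\,(E^2y\,b_1+2g_1a_1), & \frac{\mathrm db_2}{\mathrm dt}&=\rho_1\,(-2E^2x^3b_2+2g_2a_2).
\end{aligned} \tag{3.7}$$

**Theorem 1.** *For every integer $k\ge2$, the system (3.7) has an algebraic limit cycle in the set $E=1/k$. In particular, for every $d\ge4$, there is a polynomial system in $\mathbb R^d$ with infinitely many algebraic limit cycles in a bounded region.*

*Proof.* We work in the region $0<E<1$, which is bounded because $1<\rho_i<3$ there. We write $(a_i,b_i)=\sqrt{\rho_i}\,(\cos\phi_i,\sin\phi_i)$ and introduce a new time by $\mathrm d\tau=2\rho_1\rho_2E^2\,\mathrm dt$. Then (3.7) turns into the oscillator (3.1) together with
$$\phi_i'=\sin^2\phi_i+\mu_i(\mu_i+1)\,x^2\cos^2\phi_i,\qquad \mu_1=\frac1E,\quad \mu_2=\frac1E-1 . \tag{3.8}$$
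In particular, $E$ is conserved.

Equation (3.8) is also the equation for the polar angle of the vector $(\xi,-\xi')$, where $\xi$ is a nonzero solution of (3.2) with $\mu=\mu_i$. Let $\ell_i\in\mathbb{RP}^1$ be the line spanned by $(a_i,-b_i)$. From one zero of $x$ to the next, $\ell_i$ is therefore transformed by the matrix $M_i(E)=M(\mu_i,E)$.

*The cycles.* We fix $k\ge2$ and take the polynomials $P_j$ of Lemma 1(b) for $E=1/k$. We write $\widetilde P_j=y\,\partial_xP_j-2x^3\,\partial_yP_j$ for their derivatives along (3.1). Consider the real algebraic set
$$\mathcal C_k=\big\{\,kE=1,\quad a_1\widetilde P_k+b_1P_k=0,\quad a_2\widetilde P_{k-1}+b_2P_{k-1}=0\,\big\}.$$
A nonzero solution of (3.2) never vanishes together with its derivative, so $(P_j,\widetilde P_j)\ne(0,0)$ on the oval $x^4+y^2=1/k$. Each point of this oval thus determines $\rho_1$, $\rho_2$, $\ell_1$ and $\ell_2$, and $\mathcal C_k$ is a four-sheeted covering of the oval. It is invariant, because $P_k$ and $P_{k-1}$ solve the two linear equations, and it contains no equilibrium. Hence $\mathcal C_k$ is a union of at most four disjoint algebraic cycles.

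*Isolation.* It remains to find a neighbourhood of $\mathcal C_k$ containing no further cycle. Let $p_i$ be the unique eigenline of $M_i(1/k)$, and let $J_i\subsetneq\mathbb{RP}^1$ be an open arc containing $p_i$. By continuity, there are open arcs $I_i\subset J_i$ containing $p_i$, and a number $\varepsilon\in(0,1)$, such that
$$M_i(E)\,I_i\subset J_i\qquad\text{whenever}\quad |1/E-k|<\varepsilon .$$
Let $U$ be obtained from the set $|1/E-k|<\varepsilon$ by removing the points at which $x=0$ and $(\ell_1,\ell_2)\notin I_1\times I_2$. Then $U$ is an open neighbourhood of $\mathcal C_k$.

Consider a cycle contained in $U$. The values of $\ell_i$ at successive zeros of $x$ form a periodic orbit of $M_i(E)$ lying in $I_i$. Since $\det M_i(E)=1$, the map $M_i(E):I_i\to J_i$ is an increasing map of intervals, so this periodic orbit is a fixed point. Thus both matrices have a real eigenline, and Lemma 1(a) gives
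$$\sin(\pi/E)\le0\qquad\text{and}\qquad \sin(\pi/E-\pi)\le0 .$$
Consequently $1/E$ is an integer, and it equals $k$ because $\varepsilon<1$. By Lemma 1(b), we then have $\ell_i=p_i$ at the zeros of $x$. The cycle therefore meets the invariant set $\mathcal C_k$, and is contained in it. ∎

For instance, the first curve of the sequence is
$$\mathcal C_2=\{\,2E=1,\quad b_1y=2a_1x^3,\quad a_2y+b_2x=0\,\}.$$

## 4 Hyperbolic algebraic limit cycles

The cycles in Theorem 1 are not hyperbolic, since $E$ is conserved. To obtain hyperbolic ones, we use Picard's case of the sixth Painlevé equation,
$$\frac{\mathrm d^2q}{\mathrm d\lambda^2}=G\Big(\lambda,q,\frac{\mathrm dq}{\mathrm d\lambda}\Big), \tag{4.1}$$
where
$$G(\lambda,q,p)=\Big(\frac1q+\frac1{q-1}+\frac1{q-\lambda}\Big)\frac{p^2}2-\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{q-\lambda}\Big)p+\frac{q(q-1)}{2\lambda(\lambda-1)(q-\lambda)} .$$
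It has long been known that (4.1) has infinitely many algebraic solutions [12, 13]. The return maps of the sixth Painlevé equation along loops, including figure-eight loops, have been studied in [14, 15]. Our contribution in this section is only to convert this complex picture into a real polynomial system.

For $\lambda\in\mathbb C\setminus\{0,1\}$, let $\Lambda_\lambda$ be the period lattice of $\mathrm dq/\big(2\sqrt{q(q-1)(q-\lambda)}\big)$. Let $\omega_1,\omega_2$ be a locally holomorphic basis of $\Lambda_\lambda$, and put
$$Q(u,\lambda)=\wp(u;\Lambda_\lambda)+\frac{\lambda+1}3,$$
where $\wp$ is the Weierstrass function. The condition $2u\notin\Lambda_\lambda$ is equivalent to $Q\notin\{0,1,\lambda,\infty\}$, and it implies $\partial_uQ\ne0$. We use three classical facts.

- **(F1)** The periods $\omega_1,\omega_2$ have a nowhere vanishing Wronskian. In a suitable basis, the standard positively oriented loops about 0 and 1, based at $1/2$, act on them by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$. See [16, Section 1.1].
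- **(F2)** For $c\in\mathbb C^2$ and $u=c_1\omega_1+c_2\omega_2$, the function $q=Q(u,\lambda)$ solves (4.1) wherever $2u\notin\Lambda_\lambda$. See [12, 13].
- **(F3)** For each integer $n\ge3$, there is a polynomial $\psi_n(q,\lambda)$ with the following property. For $\lambda\ne0,1$, its roots in $q$ are simple, and they are the values $Q(u,\lambda)$ with $nu\in\Lambda_\lambda$ and $2u\notin\Lambda_\lambda$. This is the division polynomial [17, Exercise 3.7].

**Theorem 2.** *For every $d\ge5$, there is a polynomial system in $\mathbb R^d$ all of whose cycles are algebraic and hyperbolic, and which has infinitely many cycles in a bounded region.*

*Proof.* The figure-eight curve
$$\lambda(\theta)=\tfrac12+\sin\theta\,(1+\mathrm i\cos\theta),\qquad 0\le\theta\le2\pi,$$
avoids 0 and 1. It goes clockwise around 1 and then counterclockwise around 0. On the set $\mathcal D=\{(\theta,q,p)\in S^1\times\mathbb C^2: q\ne0,1,\lambda(\theta)\}$, we consider the system
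$$\theta'=1,\qquad q'=\frac{\mathrm d\lambda}{\mathrm d\theta}\,p,\qquad p'=\frac{\mathrm d\lambda}{\mathrm d\theta}\,G(\lambda,q,p). \tag{4.2}$$

*Linearizing coordinates.* We continue $\omega_1,\omega_2$ along the curve for all $\theta\in\mathbb R$. Let $\Psi_\theta(c)$ be the value of $(q,\mathrm dq/\mathrm d\lambda)$ at $\lambda(\theta)$ for the solution in (F2). It is defined when $2u\notin\Lambda_\lambda$.

By (F1), the map $c\mapsto(u,\mathrm du/\mathrm d\lambda)$ is a linear isomorphism. Moreover,
$$q=Q(u,\lambda),\qquad p=\partial_uQ\,\frac{\mathrm du}{\mathrm d\lambda}+\partial_\lambda Q,\qquad \partial_uQ\neq0 .$$
Hence $\Psi_\theta$ is a local biholomorphism onto the fibre of $\mathcal D$ over $\theta$, and $c$ is constant along solutions of (4.2).

We have $\Psi_\theta(\tilde c)=\Psi_\theta(c)$ if and only if $\tilde c\in\pm c+\mathbb Z^2$. Indeed, equal initial data give the same germ $q(\lambda)$. Then $\tilde u=\pm u+n_1\omega_1+n_2\omega_2$ holds identically for some integers $n_1,n_2$, and the functions $\omega_1,\omega_2$ are linearly independent. The converse holds because $\wp$ is even and periodic.

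Finally, (F1) gives $\Psi_{\theta+2\pi}(c)=\Psi_\theta(Ac)$, where $A\in SL_2(\mathbb Z)$ has the same trace as
$$\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}.$$
The eigenvalues of $A$ are therefore $3\pm2\sqrt2$.

*The cycles.* If a solution closes after $m$ turns, then $A^mc\in\pm c+\mathbb Z^2$. The integer matrices $A^m\mp I$ are nonsingular, so $c\in\mathbb Q^2$. Conversely, let $c\in\mathbb Q^2\setminus\frac12\mathbb Z^2$. Since $\omega_1,\omega_2$ are linearly independent over $\mathbb R$, we have $2u\notin\Lambda_\lambda$ for all $\theta$, and the solution stays in $\mathcal D$. It is periodic, because $A$ permutes the finite set $\frac1n\mathbb Z^2/\mathbb Z^2$, where $n$ is the common denominator of $c_1$ and $c_2$.

In the coordinate $c\in\mathbb C^2$, the return map of such a cycle is affine with linear part $\pm A^m$, so the cycle is hyperbolic. By (F3), it satisfies
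$$\psi_n(q,\lambda(\theta))=0,\qquad p\,\partial_q\psi_n+\partial_\lambda\psi_n=0 .$$
These equations have finitely many solutions $(q,p)$ for each $\theta$. They therefore define a one-dimensional real algebraic subset of $S^1\times\mathbb C^2$.

*Boundedness.* The point $(1/3,0)$ is periodic for the hyperbolic automorphism $A$ of $\mathbb R^2/\mathbb Z^2$, and it has a transverse homoclinic orbit. The closure of this orbit has a compact neighbourhood $K$ which is disjoint from the finite invariant set $\frac12\mathbb Z^2/\mathbb Z^2$. By the Smale–Birkhoff theorem [18, Section 6.5], $K$ contains infinitely many periodic orbits of $A$. At most two of them give the same cycle of (4.2), and all these cycles lie in the compact set
$$\{(\theta,\Psi_\theta(c)):0\le\theta\le2\pi,\ c\in K\}\subset\mathcal D .$$

*Passage to $\mathbb R^5$.* Let $\rho=x_1^2+x_2^2$. The formulas
$$e^{\mathrm i\theta}=\frac{(x_1+\mathrm ix_2)^2}\rho,\qquad q=\rho-\frac1\rho+\mathrm ix_3,\qquad p=x_4+\mathrm ix_5$$
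define a two-sheeted rational covering $\Phi$ of $S^1\times\mathbb C^2$ by the set $\{\rho>0\}\subset\mathbb R^5$. For a sufficiently large integer $r$, the function
$$\Delta=\rho^r(1+\rho^2)\,\big|\lambda(\lambda-1)\,q\,(q-1)(q-\lambda)\big|^2$$
is a polynomial on $\mathbb R^5$ which is positive on $\Phi^{-1}(\mathcal D)$ and zero elsewhere.

The lift of (4.2) is a rational vector field whose denominators divide a power of $\Delta$. Multiplying it by a higher power of $\Delta$, we get a polynomial vector field which vanishes outside $\Phi^{-1}(\mathcal D)$. Its cycles are exactly the components of the preimages of the cycles of (4.2). Taking preimages under $\Phi$ preserves compactness and takes one-dimensional semialgebraic sets to sets of the same kind. Each return map is either unchanged or squared, so the cycles remain hyperbolic. ∎

## 5 Quadratic systems and reversible reaction networks

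Under mass-action kinetics, a reaction $\alpha\to\beta$ with $\alpha,\beta\in\mathbb N_0^m$ and rate constant $\kappa>0$ contributes the term $\kappa\,\mathbf x^\alpha(\beta-\alpha)$ to the ODE system for the concentrations of $m$ species. A network is *reversible* if it contains $\beta\to\alpha$ whenever it contains $\alpha\to\beta$. We will place our examples on attracting invariant graphs of larger systems, for which we need a simple observation.

**Lemma 2.** *Let $B\subset\mathbb R^d$ be open. Suppose that a polynomial system in $\mathbb R^{d+e}$ is tangent to a smooth semialgebraic graph over $B$, and that on this graph it projects to a positive multiple of $\mathbf f$. Suppose also that, on a neighbourhood of the graph, there is a submersion $\delta$ to $\mathbb R^e$ which vanishes exactly on the graph and satisfies*
$$\frac{\mathrm d}{\mathrm dt}|\delta|^2\le-\sigma\,|\delta|^2 \tag{5.1}$$
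*for a continuous function $\sigma>0$. Then every algebraic limit cycle of (1.1) in $B$ lifts to an algebraic limit cycle, and hyperbolicity is preserved.*

*Proof.* The lift lies in a one-dimensional semialgebraic set. By (5.1), every cycle near the lift satisfies $\delta=0$, so it projects to a cycle of (1.1) near the original one. This proves isolation. The derivative of the return map is block triangular. One diagonal block comes from (1.1), and the other is a contraction by (5.1). ∎

Part (a) of the theorem below uses the familiar device of treating monomials as new variables [19]. In part (b), we multiply a reversible system by a polynomial whose only negative term is interior to its Newton polytope, which is an idea of Boros, Craciun and Yu [20]. The choice of that polynomial, and the addition of a field tangent to its zero set, extend a planar construction of Craciun and Erban [3].

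**Theorem 3.** *(a) In some dimension, there is a quadratic system with infinitely many hyperbolic algebraic limit cycles.*

*(b) There is a reversible mass-action system with five species which has infinitely many algebraic limit cycles in the positive orthant. With six species, these cycles can be chosen hyperbolic.*

*Proof.* Let $\mathbf f$ be the system of Theorem 1, with $d=4$, or of Theorem 2, with $d=5$. After an affine change of variables, infinitely many of its algebraic limit cycles lie in $B=(1,2)^d$. We denote the standard basis vectors by $e_i$.

(a) We introduce a variable $w_\alpha$ for each multi-index with $1\le|\alpha|\le\deg\mathbf f$, and we put $w_0=1$ and $x_i=w_{e_i}$. Let $\hat f_i(w)$ be the affine function obtained from $f_i$ by replacing each $\mathbf x^\alpha$ with $w_\alpha$. For each $\alpha$, we choose an index $j$ with $\alpha_j>0$ and set
$$\frac{\mathrm dw_\alpha}{\mathrm dt}=\sum_{i=1}^d\alpha_i\,w_{\alpha-e_i}\,\hat f_i(w)-\big(w_\alpha-x_j\,w_{\alpha-e_j}\big).$$
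This system is quadratic, and it includes the equations $\mathrm dx_i/\mathrm dt=\hat f_i(w)$. For $\eta>0$, put $\delta_\alpha=\eta^{|\alpha|}(w_\alpha-\mathbf x^\alpha)$, which is identically zero for $|\alpha|\le1$. Then
$$\frac{\mathrm d\delta_\alpha}{\mathrm dt}=-\delta_\alpha+\eta\Big(x_j\,\delta_{\alpha-e_j}+\sum_{i=1}^d\alpha_i\,\hat f_i(w)\,\delta_{\alpha-e_i}\Big).$$
If $\eta$ is small, then $\delta=(\delta_\alpha)_{|\alpha|\ge2}$ satisfies (5.1) with $\sigma=1$ on a bounded neighbourhood of the graph $\{\delta=0\}$ over $B$. Lemma 2, applied to the system of Theorem 2, gives the claim.

(b) Let $m=d+1$ and
$$h=\prod_{i=1}^m(1+x_i+x_i^2)-4^m\prod_{i=1}^mx_i .$$
In the positive orthant, $h=0$ is equivalent to $\prod_i(x_i+1+1/x_i)=4^m$. The function $s+1+1/s$ increases from 3 to infinity on $[1,\infty)$, and it is less than 4 on $[1,2]$. Hence the zero set of $h$ in $B\times(1,\infty)$ is a smooth graph over $B$, on which $\partial_ih>0$ for all $i$.

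The vector field
$$\mathbf Y=x_1\cdots x_m\,\Big(f_1\,\partial_mh,\ \dots,\ f_d\,\partial_mh,\ -\sum_{i=1}^df_i\,\partial_ih\Big)$$
satisfies $\mathbf Y\cdot\nabla h=0$. We put $L=\deg\mathbf Y$ and $V=\prod_{i=1}^m(1+x_i+\dots+x_i^L)$, and consider the system
$$\frac{\mathrm dx_i}{\mathrm dt}=(1-x_i)\,V\,h+Y_i,\qquad i=1,\dots,m. \tag{5.2}$$
On the graph, it projects to a positive multiple of $\mathbf f$. We also have
$$\frac{\mathrm dh}{\mathrm dt}=\Big(V\sum_{i=1}^m(1-x_i)\,\partial_ih\Big)\,h,$$
where the factor in brackets is negative near the graph. Lemma 2 therefore applies with $\delta=h$.

It remains to realize (5.2) by a reversible network. Fix $i$ and write the $i$-th right-hand side as $\sum_\alpha c_\alpha\mathbf x^\alpha$. Its exponents lie in the box given by $0\le\alpha_i\le L+3$ and $0\le\alpha_l\le L+2$ for $l\ne i$. The terms with $\alpha_i=0$ add up to
$$W=\prod_{l\ne i}(1+x_l+\dots+x_l^L)(1+x_l+x_l^2),$$
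and those with $\alpha_i=L+3$ add up to $-x_i^{L+3}W$. Thus $c_\alpha>0$ at every lattice point of the first of these two faces, and $c_\alpha<0$ at every lattice point of the second.

We take all reactions $\alpha\rightleftharpoons\alpha+e_i$ between lattice points of the box. At a point of either face, we give the single outgoing reaction the rate constant $|c_\alpha|$. At any other point, we give the reactions $\alpha\to\alpha\pm e_i$ positive rate constants $\kappa^\pm$ with $\kappa^+-\kappa^-=c_\alpha$. These reactions produce the $i$-th equation of (5.2) and do not affect the others. Their union over $i$ is the required network. ∎

## 6 Discussion

We have shown that a single polynomial system can have infinitely many algebraic limit cycles in every dimension $d\ge4$. The degree two in Theorem 3(a) is the lowest possible, because linear systems have no limit cycles. We have not tried to minimize the degree in dimension four.

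The invariant curves are not prescribed in advance, as they are in the planar constructions of [3, 4], where the degree of the system grows with the degree of the curve. In (3.7), the degrees of the cycles tend to infinity while the system stays fixed. Indeed, after rescaling to $E=1$, Sturm's comparison theorem shows that the number of zeros of $P_k$ on the oval tends to infinity with $k$. Each zero gives a transversal intersection of every cycle in $\mathcal C_k$ with the hyperplane $a_1=0$.

Our methods do not decide the case $d=3$. If one of the two angles in (3.8) is dropped, the algebraic cycles survive, but they lie on continuous families of cycles indexed by the instability intervals and are no longer isolated. We also do not know whether infinitely many hyperbolic algebraic limit cycles can occur for $d=4$.

Finally, none of our cycles is attracting. Those in Theorem 1 lie on level sets of a first integral, and those in Theorem 2 are saddles. Whether a single polynomial system, in any dimension, can have infinitely many attracting algebraic limit cycles remains open.

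## References

[1] OpenAI: Uniform bounds for planar polynomial limit cycles. Preprint, github.com/openai/math (2026)

[2] Llibre, J., Ramírez, R., Sadovskaia, N.: On the 16th Hilbert problem for algebraic limit cycles. Journal of Differential Equations **248**, 1401–1409 (2010)

[3] Craciun, G., Erban, R.: Planar chemical reaction systems with algebraic and non-algebraic limit cycles. arXiv:2406.05057 (2024)

[4] Plesa, T., Erban, R., Gasull, A., Craciun, G.: From algebraic curves to chemical limit cycles. arXiv:2611.40065 (2026)

[5] Algebraic limit cycles of every even degree in cubic polynomial systems. Preprint, arXiv:2612.40505

[6] Jouanolou, J.-P.: Équations de Pfaff algébriques. Lecture Notes in Mathematics, vol. 708. Springer (1979)

[7] Bobieński, M., Żołądek, H.: A counterexample to a multidimensional version of the weakened Hilbert's 16th problem. Moscow Mathematical Journal **7** (2007)

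[8] Ferragut, A., Llibre, J., Pantazi, C.: Polynomial vector fields in $\mathbb R^3$ with infinitely many limit cycles. International Journal of Bifurcation and Chaos **23** (2013)

[9] Bochnak, J., Coste, M., Roy, M.-F.: Real Algebraic Geometry. Springer (1998)

[10] Yoshida, H.: A type of second order linear ordinary differential equations with periodic coefficients for which the characteristic exponents have exact expressions. Celestial Mechanics **32**, 73–86 (1984)

[11] Andrews, G.E., Askey, R., Roy, R.: Special Functions. Cambridge University Press (1999)

[12] Picard, É.: Mémoire sur la théorie des fonctions algébriques de deux variables. Journal de Mathématiques Pures et Appliquées **5**, 135–319 (1889)

[13] Mazzocco, M.: Picard and Chazy solutions to the Painlevé VI equation. Mathematische Annalen **321**, 157–195 (2001)

[14] Iwasaki, K., Uehara, T.: An ergodic study of Painlevé VI. Mathematische Annalen **338**, 295–345 (2007)

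[15] Cantat, S., Loray, F.: Dynamics on character varieties and Malgrange irreducibility of Painlevé VI equation. Annales de l'Institut Fourier **59**, 2927–2978 (2009)

[16] Carlson, J., Müller-Stach, S., Peters, C.: Period Mappings and Period Domains. Cambridge University Press (2003)

[17] Silverman, J.H.: The Arithmetic of Elliptic Curves, 2nd edn. Springer (2009)

[18] Katok, A., Hasselblatt, B.: Introduction to the Modern Theory of Dynamical Systems. Cambridge University Press (1995)

[19] Kerner, E.H.: Universal formats for nonlinear ordinary differential systems. Journal of Mathematical Physics **22**, 1366–1371 (1981)

[20] Boros, B., Craciun, G., Yu, P.: Weakly reversible mass-action systems with infinitely many positive steady states. SIAM Journal on Applied Mathematics **80**, 1936–1946 (2020)
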